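\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\half}{\tfrac12}

\title[Modular curves of $\calD$-elliptic sheaves]{Equations and hyperellipticity of the modular curves of $\calD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
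We study the modular curve $X^D$ attached to a quaternion algebra $D$ over $\bbF_q(t)$, the function field analogue of a Shimura curve. Its points correspond to rank two parabolic bundles on the line which are modifications of their own Frobenius pull-backs. We show that the generic such bundle is stable. This yields explicit equations for $X^D$, after extension of the constant field, for every $q$ and every $D$ with two ramified places. We also settle the even characteristic case of the classification of the hyperelliptic curves $X^D$, which Papikian carried out for odd $q$. Besides the family known from odd characteristic there are, up to translation of $t$, exactly five. They occur for $q=2$ and have genus $2,2,6,6$ and $8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=\bbF_q(t)$, and let $D$ be a non-split quaternion algebra over $F$, unramified at $\infty$, with discriminant $\fd\in\bbF_q[t]$. Laumon, Rapoport and Stuhler \cite{LRS} attached to $D$ a smooth projective curve $X^D$, the coarse moduli space of $\calD$-elliptic sheaves. In this paper we consider two problems about these curves. The first is to write down their equations. As for Shimura curves, the difficulty is that there are no cusps at which to expand modular forms. For Shimura curves the problem has been solved one discriminant at a time (see for example \cite{Ku}, \cite{GY}). For $X^D$ it was taken up by Papikian \cite{P3}, and the only equations we know of in the literature are in genus zero. The second problem is to decide which curves $X^D$ are hyperelliptic. Its prototype is Ogg's theorem \cite{Ogg} on classical modular curves, and Drinfeld modular curves were treated by Schweizer \cite{Sch}. Papikian \cite{P2} proved that for each $q$ only finitely many $X^D$ are hyperelliptic, and he classified them for odd $q$. The case of even $q$ was left open.

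We rely on the general theory of \cite{LRS} and \cite{BS}, and on the genus formula and the point count of \cite{P1}, \cite{P2}. These are recalled in \S\ref{curves}. The \emph{type} of $D$ is the list of the degrees of the prime factors of $\fd$. We fix a field $L\supset\bar{\bbF}_q$ and an element $\theta\in L$ with $\fd(\theta)\neq0$, and we write $X_\theta$ for the fibre of $X^D$ at $t=\theta$. This covers the generic fibre and all good reductions.

Suppose first that $\fd$ has two prime factors, of degrees $d$ and $e$, and choose roots $\xi$ and $\eta$ of them. Put $s'=(s-\xi)/(\eta-\xi)$ for $s\in L$, put $\lambda=\theta'$, and set
\begin{equation}\label{matrix}
W_u(z)=\begin{pmatrix}(1-\lambda)uz&-uz\,\bigl(u-\lambda+(1-u)z\bigr)\\ \lambda(1-u)+(u-\lambda)z&-(1-\lambda)uz\end{pmatrix}.
\end{equation}
This matrix has determinant $-u(u-1)(u-\lambda)\,z(z-1)(z-\lambda)$. Invertible matrices act on $\bbP^1$ by fractional linear transformations.

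\begin{theorem}[Theorem \ref{two primes}]\label{thm 1}
The curve $X_\theta$ has a dense open subscheme with coordinates $u,x_1,\dots,x_{d-1},y_1,\dots,y_{e-1}\in\bbP^1$, defined by
\begin{equation}\label{system}
\begin{aligned}
x_i&=W_u\bigl((\xi^{q^i})'\bigr)\cdot\frac{x_{i-1}^q-\alpha}{\beta-\alpha}&&(1\leq i<d),\\
y_j&=W_u\bigl((\eta^{q^j})'\bigr)\cdot\frac{y_{j-1}^q-\alpha}{\beta-\alpha}&&(1\leq j<e).
\end{aligned}
\end{equation}
Here $x_0=0$, $y_0=1$, $\alpha=x_{d-1}^q$ and $\beta=y_{e-1}^q$. One requires that $u\neq0,1,\lambda,\infty$ and that $\alpha,\beta,\infty$ be distinct.
\end{theorem}

In the two smallest cases the answer is particularly simple.

\begin{theorem}[Propositions \ref{type 11} and \ref{type 12}]\label{thm 2}
Let $q$ be any prime power.
\begin{itemize}
\item[(i)] If $\fd=t(t-1)$, then $X_\theta$ is the $u$-line, and its elliptic points are $u=0,1,\theta,\infty$.
\item[(ii)] If $\fd=t(t-\eta)(t-\eta^q)$ with $\eta\in\bbF_{q^2}\setminus\bbF_q$, then $X_\theta$ is the smooth curve in $\bbP^1\times\bbP^1$ given by
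\begin{equation}\label{hyper}
v^qu^2-\Bigl(\frac{\theta-\eta}{\eta^q-\eta}(v-1)^{q+1}+v^q+\frac{\theta}{\eta^q}v\Bigr)u+\frac{\theta}{\eta^q}v=0 .
\end{equation}
\end{itemize}
\end{theorem}

For odd $q$ the curves in (ii) are, up to translation of $t$, all the hyperelliptic $X^D$ (see \cite{P2}). We show that this remains true for even $q>2$ and fails for $q=2$.

\begin{theorem}[Theorem \ref{classification}]\label{thm 3}
Let $q$ be even. Then $X^D$ is hyperelliptic if and only if either $D$ has type $(1,2)$, or $q=2$ and, up to the substitution $t\mapsto t+1$, the discriminant is one of the following:
$$
\begin{array}{ll}
t(t^3+t+1),\quad t(t^3+t^2+1)&(\text{genus }2),\\
t(t^4+t+1),\quad t(t^4+t^3+1)&(\text{genus }6),\\
t(t+1)(t^2+t+1)(t^3+t+1)&(\text{genus }8).
\end{array}
$$
\end{theorem}

This completes the solution of the second problem. Our solution of the first has two limitations. The equations have constants in $\bar{\bbF}_q$, and we do not descend them to $F$. Moreover, if $D$ has four or more ramified places, we obtain only an explicit finite list of systems of equations. Each of them is empty or birational to $X_\theta$, and at least one is non-empty (Proposition \ref{charts} and Corollary \ref{nonempty}).

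The passage from $\calD$-elliptic sheaves to parabolic bundles is a Morita equivalence. Hereditary orders are used in this context by Spie{\ss} \cite{Sp}, and we borrow the language of half-integral twists from Yun and Zhang \cite{YZ}. For explicit Hecke modifications of parabolic bundles on the line, compare \cite{Ko}. The proof of Theorem \ref{thm 3} follows the strategy of \cite{Ogg}, \cite{Sch} and \cite{P2}, and it is independent of the equations. Its additional ingredient is a formula for the number of fixed points of the Atkin--Lehner involutions of $X^D$ in characteristic $2$.

The plan is as follows. In \S\ref{curves} we review the curves $X^D$. In \S\ref{parabolic} we describe them by parabolic bundles, and in \S\ref{stability} we prove the generic stability of these bundles. The equations are derived in \S\ref{equations}. The fixed points are counted in \S\ref{fixed}, and Theorem \ref{thm 3} is proved in \S\ref{hyperelliptic}.\\

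{\bf Notations and Conventions.}
\begin{itemize}
\item[(i)] We put $A=\bbF_q[t]$, $C=\bbP^1_{\bbF_q}$ and $k=\bar{\bbF}_q$. The set $R$ of ramified places of $D$ has even cardinality, and $\fd$ is the product of the corresponding monic primes.
\item[(ii)] $\Sigma\subset C(k)$ consists of $\infty$ and the roots of $\fd$. We write $\sigma$ for the map $s\mapsto s^q$ on points of $C(k)$ and on divisors.
\item[(iii)] For an $\bbF_q$-scheme $S$, the pull-back of sheaves on $C\times S$ by $\mathrm{id}\times\mathrm{Frob}_q$ is denoted by $\tau$. If $S$ is a $k$-scheme, $\tau$ takes a sheaf supported at $s$ to a sheaf supported at $\sigma s$.
\item[(iv)] A point $\mu\in\bbP^1$ stands for the line spanned by the column vector $(\mu,1)$, and $\infty$ for the line spanned by $(1,0)$.
\item[(v)] A curve is \emph{hyperelliptic} if it has genus at least two and is geometrically a double cover of $\bbP^1$.
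\end{itemize}

\section{Quaternion algebras and the modular curves of $\calD$-elliptic sheaves}\label{curves}

Fix a sheaf $\calD$ of maximal orders in $D$ on $C$. Let $S$ be a scheme with a morphism $\theta:S\to C\setminus(R\cup\{\infty\})$.

\begin{definition}
A $\calD$-elliptic sheaf over $S$ is a sequence $(\calE_i)_{i\in\bbZ}$ of locally free right $\calD\boxtimes\calO_S$-modules of rank one, with commuting injections
$$
j_i:\calE_i\to\calE_{i+1},\qquad\varphi_i:\tau\calE_i\to\calE_{i+1}.
$$
One requires that $j_{i+1}j_i$ identify $\calE_{i+2}$ with $\calE_i(\infty)$, and that the cokernels of $j_i$ and $\varphi_i$ be locally free of rank two on $\infty\times S$ and on the graph of $\theta$ respectively.
\end{definition}

Let $\calX$ be the stack of these objects modulo the shift of the index $i$, and let $X^D$ be its coarse moduli space. A geometric point is called \emph{elliptic} if its automorphism group is larger than $\bbF_q^\times$. Put
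$$
M=\frac1{q^2-1}\prod_{x\in R}(q^{\deg x}-1).
$$
Let $o(R)=1$ if all places in $R$ have odd degree, and $o(R)=0$ otherwise. We shall use the following known results.

\begin{theorem}[\cite{LRS}, \cite{BS}, \cite{P1}, \cite{P2}]\label{known}
The following statements hold.
\begin{itemize}
\item[(i)] $\calX$ is a smooth proper Deligne--Mumford stack of relative dimension one over $C\setminus(R\cup\{\infty\})$. The coarse spaces $X_\theta$ of its fibres $\calX_\theta$ are smooth, projective and geometrically connected, of genus
$$
g=1+M-\frac{q}{q+1}\,2^{|R|-1}o(R).
$$
\item[(ii)] The reduction of $X^D$ at a finite place outside $R$ with residue field $\bbF_Q$ has at least $(Q-1)M$ points over $\bbF_{Q^2}$.
\item[(iii)] Let $\calO_D=H^0(C\setminus\{\infty\},\calD)$ and $\Gamma=\calO_D^\times$. Over the completed algebraic closure of $F_\infty$, the generic fibre of $X^D$ is the Mumford curve $\Gamma\backslash\Omega$, where $\Omega$ is the Drinfeld half-plane.
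\end{itemize}
\end{theorem}

\section{Parabolic bundles and their Frobenius pull-backs}\label{parabolic}

Let $S$ be an $L$-scheme. A \emph{parabolic bundle} is a rank two bundle $E$ on $C\times S$ with a line subbundle $\ell_s\subset E_s=E|_{s\times S}$ for each $s\in\Sigma$. We define $E(-\half s)$ to be the kernel of $E\to E_s/\ell_s$. Its line at $s$ is the image of $E(-s)$, and its other lines are unchanged. Applying this operation twice gives $E(-s)$.

Thus $E(\delta)$ is defined for each divisor $\delta$ on $C_k$ with coefficients in $\half\bbZ$ at the points of $\Sigma$ and in $\bbZ$ elsewhere. The bundle $\tau E$ is parabolic, with the line $\tau\ell_{\sigma^{-1}s}$ at $s$. One has
$$
\deg E(\delta)=\deg E+2\deg\delta,\qquad\tau(E(\delta))=(\tau E)(\sigma\delta).
$$

Call a subset $I\subset\Sigma$ \emph{admissible} if it meets every $\sigma$-orbit in $\Sigma$ in an odd number of points. Then $\infty\in I$, and $|I|$ is odd and at least $3$. We regard $I$ also as a reduced divisor, and put $n=(|I|+1)/2$.

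\begin{definition}\label{shtuka}
For admissible $I$, let $\calS_I$ be the stack over $L$ of parabolic bundles $E$ of degree zero together with a map $W:\tau E\to E(n\infty)$ such that:
\begin{itemize}
\item[(i)] the divisor of $\det W$ is $I+\theta$;
\item[(ii)] for $s\in\Sigma\setminus I$, the map $W(s)$ carries $\tau\ell_{\sigma^{-1}s}$ onto $\ell_s$;
\item[(iii)] for $s\in I$, the map $W(s)$ has kernel $\tau\ell_{\sigma^{-1}s}$ and image $\ell_s$.
\end{itemize}
\end{definition}

Equivalently, $W$ is a map
\begin{equation}\label{modification}
W:\tau E\longrightarrow G:=E(-\half I+n\infty)
\end{equation}
which is an isomorphism of parabolic bundles away from $\theta$, and whose cokernel is a line bundle on $\theta\times S$.

\begin{proposition}\label{Morita}
For every admissible $I$ one has $\calX_\theta\cong\calS_I$.
\end{proposition}

\begin{proof}
By Tsen's theorem $D\otimes k=\mathrm{End}(V)$, with $V$ of dimension two over $k(t)$. The order $\calD_k=\calD\otimes k$ is an Iwahori order at the roots of $\fd$ and is maximal elsewhere. Choose a vector bundle $P\subset V$ stable under $\calD_k$. Then $\calD_k$ is the sheaf of endomorphisms of $P$ which preserve a certain line at each root of $\fd$. The $\calD_k$-lattices in $V$ are the $P(\delta)$ with $\delta$ integral at $\infty$.

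The functor $\calE\mapsto\calE\otimes_{\calD_k}P$ identifies locally free $\calD\boxtimes\calO_S$-modules of rank one with rank two bundles having a line at each root of $\fd$, since both are torsors under $\calD_k^\times$. Away from the roots of $\fd$ it is the usual Morita equivalence, which halves the ranks. Hence a chain $(\calE_i,j_i)$ corresponds to the chain $E(\frac i2\infty)$ of a parabolic bundle $E$. The shift raises $\deg E$ by one, so dividing by the shift amounts to imposing $\deg E=0$.

As $\calD$ is defined over $\bbF_q$, the sheaf $\tau P$ is again a $\calD_k$-module. So $\tau P\cong P(\delta_0)$ for some $\delta_0$, and $\deg\delta_0=0$. The maps $\varphi_i$ therefore correspond to a single map
$$
\tau E\longrightarrow E(\delta_0+\half\infty),
$$
which is a parabolic isomorphism away from $\theta$ and has a line bundle on $\theta\times S$ as cokernel. Let $I$ be the set of points at which $\delta_0+\half\infty$ is not integral.

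We claim that $I$ is admissible. Let $x\in R$ have degree $d$ and let $s$ lie over $x$. The residue field of $\calD$ at $x$ is $\bbF_{q^{2d}}$. The two simple $\calD_k$-modules supported at $s$ correspond to the two embeddings of this field into $k$ over $s$, so $\tau^d$ interchanges them. The simple quotient of $P(\delta)$ at $s$ is one or the other, according to whether the coefficient of $\delta$ at $s$ is integral. Now
$$
\tau^dP\cong P(\delta_0+\sigma\delta_0+\dots+\sigma^{d-1}\delta_0).
$$
Hence the sum of the coefficients of $\delta_0$ over $x$ is not an integer, and the claim follows. The divisors $\delta_0+\half\infty$ and $-\half I+n\infty$ differ by an integral divisor of degree zero, which is principal. This proves the proposition for this particular $I$.

Let $I'$ be another admissible set. Then $I+I'$ has even degree on each orbit, so there is a $\delta$ with $2(\sigma\delta-\delta)\equiv I+I'$ modulo $2$. Adding a multiple of $\half\infty$, we may assume $\deg\delta=0$. For $E'=E(\delta)$, the map (\ref{modification}) becomes
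$$
\tau E'\longrightarrow E'(-\half I+n\infty+\sigma\delta-\delta).
$$
Thus $E\mapsto E'$ induces an isomorphism $\calS_I\cong\calS_{I'}$.
\end{proof}

Let $J$ be an ordered triple of distinct points of $\Sigma$. We define $V_{I,J}$ to be the scheme of pairs $((\mu_s)_{s\in\Sigma},W)$ of the following kind. The $\mu_s$ are points of $\bbP^1$, equal to $0,1,\infty$ for the three $s\in J$. The entry $W$ is a $2\times2$ matrix of polynomials of degree at most $n$ in $t$, taken up to a scalar. They satisfy (i)--(iii) of Definition \ref{shtuka} with $\ell_s=\mu_s$ and $\tau\ell_s=\mu_s^q$, where $W(\infty)$ means the coefficient of $t^n$.

\begin{proposition}\label{charts}
Each $V_{I,J}$ is isomorphic to an open subscheme of $X_\theta$ without elliptic points.
\end{proposition}

\begin{proof}
Consider the open substack of $\calS_I$ where $E$ is fibrewise trivial and the three lines indexed by $J$ are distinct. On it, $E$ with these three lines is the tensor product of $(\calO^2;0,1,\infty)$ with a line bundle $N$ on $S$. The map $W$ is then a nowhere vanishing matrix with coefficients in $N^{1-q}$. So an object is a point of $V_{I,J}(S)$ together with a $(q-1)$-th root of the tautological line bundle. The substack is therefore an $\bbF_q^\times$-gerbe over $V_{I,J}$, and $V_{I,J}$ is its coarse space.
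\end{proof}

\section{Stability of the parabolic bundle at the generic point}\label{stability}

It remains to find a chart $V_{I,J}$ which is not empty. For this purpose we may assume that $L$ is algebraically closed.

Let $E$ be a parabolic bundle over an algebraically closed field and let $I$ be admissible. For a line subbundle $N\subset E$ put $I_N=\{s\in I\mid N_s=\ell_s\}$ and
$$
\nu_I(N)=2\deg N-\deg E+|I_N|-\half|I|\ \in\ \half+\bbZ .
$$
Let $\nu_I(E)$ be the maximum of these numbers. The inequality $\nu_I(E)<0$ says that $E$ is stable for the weights $\half$ at the points of $I$.

\begin{lemma}\label{nu}
The following statements hold.
\begin{itemize}
\item[(i)] $\nu_I$ is unchanged by twisting with a divisor which is integral outside $I$.
\item[(ii)] If $N\neq N'$, then $\nu_I(N)+\nu_I(N')\leq0$. In case of equality, $E=N\oplus N'$ and $I=I_N\sqcup I_{N'}$.
\item[(iii)] If $\nu_I(N)\geq-\half$, then $\mathrm{Hom}(N,(E/N)(-I_N))=0$. That is, $N$ has no non-trivial first order deformation through the same lines.
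\end{itemize}
\end{lemma}

\begin{proof}
For (i), integral twists are clear, so consider $E(-\half s)$ with $s\in I$. If $s\in I_N$, then $\deg N$ is unchanged and $s$ leaves $I_N$. Otherwise $\deg N$ drops by one and $s$ enters $I_N$. In both cases $\deg E$ drops by one, so $\nu_I(N)$ is preserved.

For (ii), let $c$ be the length of $E/(N\oplus N')$. Then $c\geq|I_N\cap I_{N'}|$, and
$$
\nu_I(N)+\nu_I(N')=-2c+|I_N\cap I_{N'}|-|I\setminus(I_N\cup I_{N'})| .
$$
For (iii), the line bundle in question has degree $-\nu_I(N)-\half|I|<0$.
\end{proof}

For a point of $\calS_I$, the map (\ref{modification}) gives a bijection between the line subbundles $N'\subset\tau E$ and $N\subset G$. It preserves the incidences at $I$, and $\deg G=\deg\tau E+1$. Hence
\begin{equation}\label{jump}
\nu_I(N')=\begin{cases}\nu_I(N)-1&\text{if }N'_\theta=\ker W(\theta),\\ \nu_I(N)+1&\text{otherwise.}\end{cases}
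\end{equation}

\begin{proposition}\label{stable}
At the generic point of $\calS_I$ one has $\nu_I(E)<0$ and $\nu_I(\tau E)<0$.
\end{proposition}

\begin{proof}
Let $m_I$ be the value of $\nu_I(E)$ at the geometric generic point of $\calS_I$. Twisting by $\half\sigma^{-1}I-\half|I|\infty$ is an isomorphism $\calS_I\cong\calS_{\sigma^{-1}I}$, and it preserves $\nu_{\sigma^{-1}I}$ by Lemma \ref{nu} (i). So at the generic point
$$
\nu_I(\tau E)=\nu_{\sigma^{-1}I}(E)=m_{\sigma^{-1}I}.
$$
We shall show that $m_I>0$ implies $m_{\sigma^{-1}I}\geq m_I+1$. Since a power of $\sigma$ fixes $I$, this forces $m_I<0$ for all admissible $I$, which is the assertion.

Assume $m_I>0$. Choose an \'etale map $S\to\calS_I$ from a smooth connected curve. Over the geometric generic point, $G$ has a subbundle $N$ with $\nu_I(N)=m_I$. By Lemma \ref{nu} (ii) and (iii), the scheme of subbundles of this degree through the same lines is a single reduced point. So $N$ is defined over the function field of $S$. After shrinking $S$, both $N$ and the corresponding $N'\subset\tau E$ are subbundles over $C\times S$ with constant incidences. By (\ref{jump}) it suffices to exclude that $N'_\theta=\ker W(\theta)$ identically on $S$.

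Suppose that this is the case. Then $\nu_I(N')=m_I-1\geq-\half$. Restrict everything to a non-zero tangent vector $\mathrm{Spec}\,L[\epsilon]\to S$. The Frobenius map kills $\epsilon$, so $\tau E$ is a constant family of parabolic bundles over $L[\epsilon]$. By Lemma \ref{nu} (iii) its subbundle $N'$ is constant, and hence so is $\ker W(\theta)$. But the pair $(G,W)$ is recovered from $\tau E$ as the elementary modification along this kernel. Thus $(G,W)$ is constant. Twisting back, we get a trivialization of the deformation $E$. It is the identity modulo $\epsilon$, so its pull-back by $\tau$ is the identity. The deformation of $(E,W)$ is therefore trivial, although $S\to\calS_I$ is \'etale. This is a contradiction.
\end{proof}

\begin{corollary}\label{nonempty}
For every $D$, at least one of the schemes $V_{I,J}$ is non-empty.
\end{corollary}

\begin{proof}
Take a point of some $\calS_I$ with $\nu_I(E)<0$. The parabolic bundle $E$ is indecomposable, since the values of $\nu_I$ on two summands would add up to zero. Hence all its twists are indecomposable. Among them choose one with underlying bundle $\calO(a)\oplus\calO(b)$ and $a-b\geq0$ minimal. If $a>b$, some line $\ell_s$ does not lie in $\calO(a)$, and twisting by $-\half s$ lowers $a-b$. So $a=b$, and after an integral twist $a=b=0$. At least three of the lines are then distinct, again by indecomposability. By the proof of Proposition \ref{Morita} this twist is a point of some $\calS_{I'}$, and it gives a point of some $V_{I',J}$.
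\end{proof}

\section{The equations for two ramified places}\label{equations}

In this section $|R|=2$, and we use the notation introduced before Theorem \ref{thm 1}.

\begin{theorem}\label{two primes}
The system (\ref{system}), with the open conditions of Theorem \ref{thm 1}, defines a dense open subscheme of $X_\theta$.
\end{theorem}

\begin{proof}
Take $I=J=(\xi,\eta,\infty)$. A parabolic bundle of degree zero with $\nu_I<0$ is trivial and has three distinct lines at $I$. Indeed, a subbundle of positive degree, or one of degree zero through two of the lines, has $\nu_I\geq\half$.

On $V_{I,I}$ write $x_i$ and $y_j$ for the lines at $\xi^{q^i}$ and $\eta^{q^j}$. The lines of $\tau E$ at $\xi,\eta,\infty$ are $\alpha,\beta,\infty$. Let $Y\subset V_{I,I}$ be the open subscheme where these are distinct. By Propositions \ref{charts} and \ref{stable}, $Y$ is dense and open in $X_\theta$. We now compute $Y$.

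Use the coordinate $z=t'$, and write $W=W_0(z)h$, where $h$ is the matrix of $\mu\mapsto(\mu-\alpha)/(\beta-\alpha)$. Condition (iii) of Definition \ref{shtuka} says that for $z=0,1,\infty$ both the kernel and the image of $W_0(z)$ are the line $z$. A quadratic polynomial is determined by its values at these three points. So the condition means that
$$
W_0(z)=a(1-z)\begin{pmatrix}0&0\\1&0\end{pmatrix}+bz\begin{pmatrix}1&-1\\1&-1\end{pmatrix}+cz(z-1)\begin{pmatrix}0&-1\\0&0\end{pmatrix}
$$
with units $a,b,c$. One finds
$$
\det W_0(z)=z(1-z)\bigl(ab-ac(1-z)-bcz\bigr).
$$
Hence condition (i) says that $a-b$ is a unit and that $ab=c((1-\lambda)a+\lambda b)$. In particular $(1-\lambda)a+\lambda b$ is a unit, and we scale $W$ so that it equals $\lambda(1-\lambda)$. Defining $u$ by $b=(1-\lambda)u$, we obtain
\begin{equation}\label{abc}
a=\lambda(1-u),\qquad b=(1-\lambda)u,\qquad c=u(1-u),\qquad a-b=\lambda-u .
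\end{equation}
Thus (i) and (iii) together say exactly that $W_0=W_u$ with $u\neq0,1,\lambda,\infty$. The remaining condition (ii) is the system (\ref{system}).
\end{proof}

\begin{proposition}\label{type 11}
If $\fd=t(t-1)$, then $u$ is an isomorphism $X_\theta\cong\bbP^1$. The elliptic points are $u=0,1,\theta,\infty$, and each has automorphism group $\bbF_{q^2}^\times$.
\end{proposition}

\begin{proof}
Take $\xi=0$ and $\eta=1$. Then $\lambda=\theta$ and the system (\ref{system}) is empty. So $Y=V_{I,I}$ is $\bbP^1\setminus\{0,1,\theta,\infty\}$, and it contains no elliptic point. Consider one of the four remaining points of $X_\theta$. Since $\sigma I=I$, the numbers $\nu_I(E)$, $\nu_I(G)$ and $\nu_I(\tau E)$ have a common value $m$, and $m>0$.

Let $N_+\subset E$ attain the value $m$. We identify line subbundles of $E$ and of $G$. Let $N'\subset\tau E$ correspond to $N_+\subset G$. By (\ref{jump}) we have $\nu_I(N')=m-1$ and $N'_\theta=\ker W(\theta)$. Apply Lemma \ref{nu} (ii) to $N'$ and $\tau N_+$. It shows that $m=\half$ and that $E=N_+\oplus N_-$ with $\tau N_-=N'$. By Lemma \ref{nu} (ii) and (iii), $N_-$ is the only subbundle with $\nu_I=-\half$. So (\ref{jump}) shows that $W$ maps $\tau N_+$ to $N_-$, while it maps $\tau N_-$ to $N_+$.

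An automorphism preserves $N_+$ and $N_-$, and so acts on them by scalars $a_+$ and $a_-$. Such a pair commutes with $W$ if and only if $a_+^q=a_-$ and $a_-^q=a_+$.
\end{proof}

\begin{proposition}\label{type 12}
If $\fd=t(t-\eta)(t-\eta^q)$ with $\eta\in\bbF_{q^2}\setminus\bbF_q$, then (\ref{hyper}) defines a smooth curve in $\bbP^1\times\bbP^1$ isomorphic to $X_\theta$.
\end{proposition}

\begin{proof}
Take $\xi=0$ and put $v=y_1$ and $\rho=\eta^{q-1}$. Then $\lambda=\theta/\eta$, $\alpha=0$ and $\beta=v^q$. The system is the single equation $v=W_u(\rho)\cdot v^{-q}$, that is,
$$
a(1-\rho)v-b\rho(v-1)^{q+1}-c\rho(1-\rho)v^q=0 .
$$
Substituting (\ref{abc}) and dividing by $\rho(1-\rho)$ gives (\ref{hyper}). The closure of $Y$ is an irreducible component of this curve of bidegree $(2,q+1)$. It has geometric genus $q$ by Theorem \ref{known} (i). An irreducible curve of bidegree $(i,j)$ has arithmetic genus $(i-1)(j-1)$. Hence the closure is the whole curve and is smooth.
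\end{proof}

\begin{remark}
One can check (\ref{hyper}) against the known degeneration of $X^D$ at the ramified places. For $\theta=0,\ \eta,\ \eta^q$ the left side is divisible by $u$, $u-1$ and $u-v$ respectively. In each case the curve breaks into two rational curves with intersection number $q+1$.
\end{remark}

\section{Fixed points of the Atkin--Lehner involutions in characteristic $2$}\label{fixed}

From now on $q$ is even, and $X=\Gamma\backslash\Omega$ is the curve of Theorem \ref{known} (iii). We write hats for finite ad\`eles. By Eichler's theorem (see \cite{Vi}) one has $\hat D^\times=D^\times\hat\calO_D^\times$. Let $\fm\neq1$ be a monic divisor of $\fd$. The elements of $\calO_D$ with reduced norm in $\bbF_q^\times\fm$ are the generators of a two-sided ideal. They normalize $\Gamma$ and define the Atkin--Lehner involution $w_\fm$ of $X$.

Write $\fm=a_\fm^2+tb_\fm^2$ with $a_\fm,b_\fm\in A$. Thus $b_\fm^2=d\fm/dt$, and this is not zero because $\fm$ is square-free.

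\begin{proposition}\label{count}
The number of fixed points of $w_\fm$ on $X$ is
$$
r(\fm)=\sum_f q^{\deg f},
$$
where $f$ runs over the monic divisors of $b_\fm$ which are prime to $\fd$.
\end{proposition}

\begin{proof}
A fixed point is represented by a point of $\Omega$ fixed by some $\gamma\in\calO_D$ with reduced norm in $\bbF_q^\times\fm$. The element $\gamma^2/\fm\in\Gamma$ fixes this point too, so it has finite order. If it were not central, then $F(\gamma)$ would be the constant extension $\bbF_{q^2}F$. Its completion at a prime factor of $\fm$ would be an unramified quadratic field extension, in which norms have even valuation. This is impossible. So $\gamma^2\in\bbF_q^\times\fm$, and since $q$ is even we can scale $\gamma$ so that $\gamma^2=\fm$.

Conversely, an element with $\gamma^2=\fm$ has exactly one fixed point on $\bbP^1$. It lies in $\Omega$, because $\fm$ is not a square in $F_\infty$. Two such elements with the same fixed point lie in the same quadratic subfield of $D$, and so they are equal. Therefore $r(\fm)$ is the number of $\Gamma$-conjugacy classes of square roots of $\fm$ in $\calO_D$.

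We count these by Eichler's method. Put $K=\bbF_q(\sqrt t)=F(\sqrt\fm)$ and $B=\bbF_q[\sqrt t]$. Every place of $F$ ramifies in $K$, so $K$ embeds in $D$. By the Skolem--Noether theorem, and since $D^\times/\Gamma=\hat D^\times/\hat\calO_D^\times$, the conjugacy classes correspond to the elements of
$$
K^\times\backslash\{h\in\hat D^\times\mid h^{-1}\sqrt\fm\,h\in\hat\calO_D\}/\hat\calO_D^\times .
$$
At a finite place $x\notin R$, the local cosets are the lattices in $K_x$ stable under $A[\sqrt\fm]=A+b_\fm B$. At $x\in R$ the integrality condition is automatic, and the local cosets form the group $D_x^\times/\calO_{D,x}^\times\cong K_x^\times/B_x^\times$. So we are counting the homothety classes of $A$-lattices in $K$ whose ring of multipliers is $A+fB$, with $f$ dividing $b_\fm$ and prime to $\fd$.

A lattice in a quadratic extension is invertible over its ring of multipliers. Since $\mathrm{Pic}(B)=0$ and $B^\times=A^\times$, and since every prime ramifies in $B$, one has
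$$
|\mathrm{Pic}(A+fB)|=\frac{|(B/fB)^\times|}{|(A/fA)^\times|}=q^{\deg f}.
$$
Summing over $f$ gives the formula.
\end{proof}

\begin{corollary}\label{criterion}
Assume $g\geq2$. If $r(\fm)=g+1$ for some $\fm$, then $X$ is hyperelliptic. If $2<r(\fm)<g+1$ for some $\fm$, then $X$ is not hyperelliptic.
\end{corollary}

\begin{proof}
A Mumford curve is ordinary, as its Jacobian has totally toric reduction, and its quotients are ordinary as well. Let an involution of $X$ have $r$ fixed points and a quotient of genus $g'$. The Deuring--Shafarevich formula gives $g-1=2(g'-1)+r$. So $g'=0$ if and only if $r=g+1$. If $X$ is hyperelliptic, any involution other than the hyperelliptic one induces an involution of $\bbP^1$. In characteristic $2$ the latter has a single fixed point, so $r\leq2$.
\end{proof}

\section{The hyperelliptic modular curves in characteristic $2$}\label{hyperelliptic}

\begin{lemma}\label{candidates}
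Let $q$ be even and let $X^D$ be hyperelliptic. Then $D$ has type $(1,2)$, or $q=2$ and $D$ has one of the types
$$
(1,3),\quad(1,4),\quad(2,3),\quad(1,1,2,3),\quad(1,1,2,4).
$$
\end{lemma}

\begin{proof}
Let $m$ be the least degree of a prime not dividing $\fd$, and put $Q=q^m$. The reduction of $X^D$ at such a prime is hyperelliptic, so it has at most $2(Q^2+1)$ points over $\bbF_{Q^2}$. By Theorem \ref{known} (ii),
\begin{equation}\label{Ogg bound}
M\leq\frac{2(Q^2+1)}{Q-1}.
\end{equation}
Type $(1,1)$ has genus zero and is excluded throughout.

Let $q\geq4$ and $m=1$, and suppose that $\deg\fd\geq4$. If $\fd$ has a non-linear prime factor, then $M\geq(q^3-1)/(q+1)$. Otherwise $q\geq8$, because $m=1$, and $M\geq(q-1)^3/(q+1)$. Both contradict (\ref{Ogg bound}). So the type is $(1,2)$.

Let $q\geq4$ and $m\geq2$. Then $t^{q^{m-1}}-t$ divides $\fd$, and (\ref{Ogg bound}) gives $(q-1)^{\deg\fd}<3q^{m+2}$. This forces $q=4$, $m=2$ and $\deg\fd\leq6$. Since $|R|$ is even, it follows that $\fd=t^4+t$. But then $g=0$.

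Finally let $q=2$. There are two primes of degree one, one of degree two, and at least two of each higher degree.
\begin{itemize}
\item If $m=1$, then $\prod_{x\in R}(2^{\deg x}-1)\leq30$. This leaves the types $(1,2)$, $(1,3)$, $(1,4)$ and $(2,3)$.
\item If $m=2$, the product is at most $34$. But $R$ contains at least two primes of degree $\geq3$, so the product is at least $49$.
\item If $m=3$, then $M<19$. This leaves $(1,1,2,3)$ and $(1,1,2,4)$.
\item If $m\geq4$, then $M\geq(2^{m-1}-1)^2>2^{m+1}+3$, contradicting (\ref{Ogg bound}).\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{classification}
For even $q$, the hyperelliptic curves $X^D$ are exactly those listed in Theorem \ref{thm 3}.
\end{theorem}

\begin{proof}
In type $(1,2)$ one has $g=q$. The polynomial $b_\fd$ is linear, and it is prime to $\fd$ because $\fd$ is square-free. So $r(\fd)=q+1$ and the curve is hyperelliptic, in agreement with Proposition \ref{type 12}. For $q=2$ and type $(1,3)$ one has $g=2$, so these curves are hyperelliptic too.

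Up to $t\mapsto t+1$, the remaining discriminants of Lemma \ref{candidates} are those in the following table. The genus comes from Theorem \ref{known} (i), and $r(\fm)$ from Proposition \ref{count}.
$$
\begin{array}{l|c|c|c|c}
\fd&g&\fm&b_\fm&r(\fm)\\ \hline
t(t^4+t+1)&6&\fd&(t+1)^2&7\\
t(t^4+t^3+1)&6&\fd&(t+1)^2&7\\
(t^4+t)(t^3+t+1)&8&\fd&t^3+t^2+1&9\\ \hline
t(t^4+t^3+t^2+t+1)&6&\fd&t^2+t+1&5\\
(t^2+t+1)(t^3+t+1)&8&\fd&t^2&7\\
(t^4+t)(t^4+t^3+1)&16&\fd&t^3+t^2+1&9\\
(t^4+t)(t^4+t+1)&16&\fd/t&t^3+t+1&9
\end{array}
$$
In the first three rows $r(\fm)=g+1$, and in the last four $2<r(\fm)<g+1$. The theorem follows from Corollary \ref{criterion}.
\end{proof}

\end{document}
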